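# ANYONS ON A TORUS AS THE CONTINUUM LIMIT OF LATTICE CHERN-SIMONS THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that lattice Chern-Simons theory with nonrelativistic fermions on a torus converges to anyon quantum mechanics as the spacing $a$ tends to zero. For any fixed number of particles we find the leading correction to every energy level. It is of order $a^{2\alpha}$, where $\pi\alpha$ is the exchange phase. One explicit nearest-neighbour coupling cancels it and leaves an error $O(a^2\log^2a)$. The convergence theorem holds for non-abelian anyons as well.

## INTRODUCTION

Anyons with statistics $\pi/N$ can exist on a torus only if their number, and the number of components of their wavefunction, are multiples of $N$.$^1$ Hosotani and Ho$^2$ recovered both conditions from Chern-Simons theory and transformed its Schrödinger equation into the free one. Rational levels and higher genus have also been treated.$^3$ These derivations work with field operators without a cutoff. They do not define the Hamiltonian where two particles meet, and there it has inequivalent self-adjoint realizations.$^4$

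A lattice provides a gauge invariant cutoff. Eliezer and Semenoff$^5$ constructed a local lattice Chern-Simons theory whose charges are anyons, and it has since been developed further.$^6$ Anyons on a torus are studied numerically both on the lattice$^7$ and in the continuum.$^8$ A continuum limit has been worked out for one-dimensional anyons,$^9$ but we know of no convergence theorem for the two-dimensional lattice theory. Does it have a continuum limit? If so, which Hamiltonian does it select, and how accurate is the equivalence at finite spacing?

In this paper we answer these questions. The limit exists in the norm resolvent sense and is the Friedrichs Hamiltonian. At integer level $N\ge2$, with $\alpha=1-1/N$, the energies of the ordinary hopping Hamiltonian are

$$E(a)=E+8\pi\alpha\,\frac{\Gamma(1+\alpha)}{8^{\alpha}\,\Gamma(1-\alpha)}\;{\cal C}\,a^{2\alpha}+O(a^2\log^2a).\tag{1}$$

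Here $\cal C$ is the anyon analogue of Tan's contact$^{10}$ in the continuum state. We also find the coupling which removes the second term, in the sense of Symanzik.$^{11}$

The next three sections put the lattice equivalence, known in substance,$^{5,7}$ into the form we need. The new results are statements (A)–(C) below.

## CHERN-SIMONS THEORY

Take a torus with commensurate sides $L_1,L_2$, and a square lattice whose spacing $a$ divides both. For an integer 1-chain $\gamma$, let $\gamma_x^k$ $(k=1,\dots,4)$ be its coefficients on the links leaving the site $x$ to the north, west, south and east. Define

$$\Omega(\gamma,\gamma')=\tfrac12\sum_x\sum_{k,l}{\rm sgn}(l-k)\,\gamma_x^k\,\gamma_x'^{\,l}.\tag{2}$$

This is a lattice intersection form,$^5$ written in the manner of Fock and Rosly.$^{12}$ Let $P_x$ be the plaquette to the north-east of $x$, and let $C_1,C_2$ be the two straight non-contractible loops. Then

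$$\Omega(\partial P_x,\gamma)=(\partial\gamma)(x),\qquad \Omega(C_1,C_2)=1.\tag{3}$$

In the first formula, each corner of $P_x$ contributes half the sum of the coefficients of $\gamma$ on the two sides leaving it. These terms cancel, and the corner $x$ contributes $-\sum_k\gamma^k_x$ in addition.

The gauge field at level $\kappa$ consists of unitary Wilson lines $U(\gamma)$ and commuting self-adjoint fluxes $b_x$, with

$$\begin{aligned}U(\gamma)U(\gamma')&=e^{-i\pi\Omega(\gamma,\gamma')/\kappa}\,U(\gamma+\gamma'),\qquad e^{ib_x}=U(\partial P_x),\\ U(\gamma)^{-1}b_xU(\gamma)&=b_x-\frac{2\pi}{\kappa}(\partial\gamma)(x).\end{aligned}\tag{4}$$

The matter field $\psi_x$ is a fermion, and $n_x=\psi_x^\dagger\psi_x$. Physical states obey Gauss's law,

$$b_x+\frac{2\pi}{\kappa}\,n_x=0.\tag{5}$$

The hopping operator $T_{yx}=\psi_y^\dagger U([x,y])\psi_x$ preserves (5). With twice the mass set to one, the Hamiltonian is

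$$\frac1{a^2}\sum_{\langle xy\rangle}\big[n_x+n_y-T_{xy}-T_{yx}+2(t-1)\,n_xn_y\big],\qquad t>0.\tag{6}$$

The ordinary hopping Hamiltonian has $t=1$. We fix the particle number $q\ge2$.

## VACUUM

For an integer function $n$ on the sites, let ${\cal K}_n$ be the space of gauge field states with $b_x=-2\pi n_x/\kappa$. By (4), $U(\gamma)$ maps ${\cal K}_n$ onto ${\cal K}_{n+\partial\gamma}$. An irreducible representation containing physical states is therefore the sum of the ${\cal K}_n$ with $\sum n_x=q$, and each ${\cal K}_n$ is irreducible under closed chains.

On ${\cal K}_n$ the boundary of a 2-chain $u=\sum u_xP_x$ acts as a scalar:

$$U(\partial u)=\exp\Big(-\frac{2\pi i}{\kappa}\sum_xu_xn_x\Big).\tag{7}$$

Taking all $u_x=1$ shows that $q/\kappa$ is an integer. Thus $\kappa=N/M$ in lowest terms, and $N$ divides $q$. The remaining generators $W_j=U(C_j)$ satisfy

$$W_1W_2=e^{-2\pi iM/N}\,W_2W_1.\tag{8}$$

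Hence $\dim{\cal K}_n=N$, and the representation is labelled by the two phases $W_j^N$. Conversely, (7) and any irreducible solution of (8) represent the closed chains, and induction gives a representation of (4).

## BRAID GROUP

The physical Hilbert space has one $N$-dimensional fibre for each set $X$ of $q$ sites. Hops identify neighbouring fibres. A closed sequence of hops $e_1,\dots,e_p$ has holonomy

$$\pm\exp\Big(-\frac{i\pi}{\kappa}\sum_{m>m'}\Omega(e_m,e_{m'})\Big)\,U\Big(\sum_me_m\Big),\tag{9}$$

where the sign is that of the permutation. We show that (9) depends only on the braid.

Hops along disjoint links commute. If one particle goes counterclockwise around $P_x$, starting at $x$, the sum in the exponent is $-2$. Its phase cancels (7). So the connection is flat on the complex formed by products of $q$ pairwise disjoint closed cells of the lattice. This complex contains every continuum configuration whose particles are more than $3a$ apart.

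Now take any lattice loop which is trivial as a braid. Its total chain is a boundary, so (9) is a number given by (7). Refine the lattice to spacing $a/k$ and replace each hop by $k$ hops. Neither (7) nor the value of $\Omega$ between two original hops changes. Each original hop adds $\pm(k-1)/2$ to the sum, with opposite signs for opposite directions. These terms cancel because the total chain is a boundary. The number (9) is thus unchanged. For large $k$ the null-homotopy lies inside the refined complex, so this number is 1.

For small $a$ all generators of the torus braid group are realized by lattice loops. We therefore obtain a representation of that group.

To find the exchange phase,$^{13}$ let $h_1,h_2,h_3$ be the links leaving an empty site to the north, west and south. The hops $-h_1,h_3,-h_2,h_1,-h_3,h_2$ exchange two particles clockwise, and the sum in (9) is $-1$. All elementary exchanges are conjugate. In a parallel frame, a counterclockwise exchange therefore multiplies the wavefunction by

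$$\sigma=-e^{i\pi/\kappa}.\tag{10}$$

Transport around $C_j$ gives $W_j$ up to a phase. This is Einarsson's $N$-component representation.$^1$ We choose $W_j^N$ so that it is independent of $a$.

## SCHRÖDINGER EQUATION

From now on we allow any finite-dimensional unitary representation of the torus braid group. Write the eigenvalues of its exchange matrix $\sigma$ as $e^{i\pi\nu}$, with $-1<\nu\le1$. We call the eigenspaces channels and put $\alpha=|\nu|$ in each. **We assume that $\nu=0$ does not occur.** For (10) this excludes only the case in which $1/\kappa$ is an odd integer, where the particles are bosons.

A wavefunction $\phi$ is a multivalued function of $q$ distinct points which transforms by the representation. Norms are taken over ordered configurations, with weight $a^{2q}$ on the lattice. The continuum Hamiltonian $H$ is the operator of the form $\int|\nabla\phi|^2$ on wavefunctions of finite energy. The lattice Hamiltonian is

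$$(H_a\phi)(X)=\frac1{a^2}\Big[\sum_{Y\sim X}\big(\phi(X)-\phi(Y)\big)+2\sum_{{\rm adjacent}\ i<j}t(\sigma_{ij})\,\phi(X)\Big].\tag{11}$$

The first sum is over the allowed hops. In the second, $\sigma_{ij}$ exchanges an adjacent pair about the midpoint of its link, and $t(\sigma)$ equals a number $t_\nu>0$ in each channel. By the preceding section, (6) on physical states is unitarily equivalent to (11) with the statistics (10).

For a pair $i,j$, write $z=x_i-x_j=re^{i\theta}$. Let $y$ denote the midpoint of the pair together with the other particles. We shall see that in a channel with $\alpha<1$ an eigenfunction of $H$ behaves as $A_\nu^{ij}(y)\,r^\alpha e^{i\nu\theta}$ when $r\to0$. On an eigenspace define the contact matrix

$${\cal C}_\nu(\phi',\phi)=\sum_{i<j}\int A_\nu'^{\,ij}(y)^\dagger A^{ij}_\nu(y)\,dy.\tag{12}$$

With $\tau=\tan(\pi\alpha/4)$, put

$$c(\alpha,t)=\frac{\Gamma(1+\alpha)}{8^\alpha\,\Gamma(1-\alpha)}\cdot\frac{\cos\frac{\pi\alpha}2-(1-t)\,[1+(2+\alpha)\tau]}{\cos\frac{\pi\alpha}2-(1-t)\,[1-(2-\alpha)\tau]}.\tag{13}$$

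Abbreviate $c_\nu=c(\alpha,t_\nu)$ and set

$${\cal M}=8\pi\sum_{|\nu|<1}\alpha\,c_\nu\,a^{2\alpha}\,{\cal C}_\nu,\qquad \epsilon=\sum_{|\nu|<1}|c_\nu|\,a^{2\alpha}.\tag{14}$$

Our results are the following.

**(A)** *$H$ is the Friedrichs extension of the free Hamiltonian and has discrete spectrum. Let $J_a$ extend a lattice wavefunction as a constant on the cube of side $a$ centred at each configuration. Then $J_a(H_a+1)^{-1}J_a^\dagger\to(H+1)^{-1}$ in norm.*

**(B)** *Let $E$ be an eigenvalue of $H$ of multiplicity $p$, and let $\mu_1,\dots,\mu_p$ be the eigenvalues of $\cal M$ on its eigenspace. The $p$ eigenvalues of $H_a$ which tend to $E$ are*

$$E_k(a)=E+\mu_k+O(\epsilon^2+a^2\log^2a).\tag{15}$$

**(C)** *For each channel with $\alpha<1$, the matrix ${\cal C}_\nu$ is nonzero on some eigenspace.*

Formula (1) is the case $t=1$, $\alpha\ge\frac12$, with $\cal C$ an eigenvalue of the contact matrix. The coefficient (13) vanishes exactly at

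$$t_*(\alpha)=1-\frac{\cos(\pi\alpha/2)}{1+(2+\alpha)\tan(\pi\alpha/4)}\ \in(0,1).\tag{16}$$

If $t_\nu=t_*(\alpha)$ in every channel with $\alpha<1$, all levels have error $O(a^2\log^2a)$. For abelian anyons with any other $t$, statement (C) shows that the rate $a^{2\alpha}$ cannot be improved.

The rest of the paper proves (A)–(C). Constants in $O$, $\lesssim$ and $\asymp$ may depend on $q$, the torus, the representation, $t$ and $E$, but not on $a$.

## TWO ANYONS

Consider multivalued functions of $\zeta=\zeta_1+i\zeta_2\in\mathbb Z^2\setminus\{0\}$, and write $\theta=\arg\zeta$. The Hamiltonian of the relative motion of a pair is $2a^{-2}\Lambda_t$, where

$$(\Lambda_tf)(\zeta)=\sum_{\zeta'\sim\zeta,\ \zeta'\ne0}\big(f(\zeta)-f(\zeta')\big)+t\,\delta_{|\zeta|,1}\,f(\zeta).$$

For $0<\alpha<1$ we construct a function $f$ in the channel $\nu$ with

$$\Lambda_tf=0,\qquad f=\big(|\zeta|^\alpha-c(\alpha,t)\,|\zeta|^{-\alpha}\big)e^{i\nu\theta}+h,\qquad h=O(|\zeta|^{\alpha-2}).\tag{17}$$

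By complex conjugation we may take $\nu=\alpha$. We use contour integrals of discrete exponentials, as Kenyon$^{14}$ did for the Green's function and Dubédat$^{15}$ for multivalued discrete holomorphic functions.

With $\omega=e^{i\pi/4}$, let

$$e_\lambda(\zeta)=p^{\zeta_1+\zeta_2}\,p'^{\,\zeta_1-\zeta_2},\qquad p=\frac{1-\lambda\omega}{1+\lambda\omega},\quad p'=\frac{1-\lambda\bar\omega}{1+\lambda\bar\omega}.\tag{18}$$

Since $(p+1/p)(p'+1/p')=4$, this function is lattice harmonic. Define

$$F(\zeta)=\int\frac{1-e_\lambda(\zeta)}{\lambda^{1+\alpha}}\,d\lambda,\qquad G(\zeta)=\int\frac{\lambda^{3-\alpha}\,e_\lambda(\zeta)}{1+\lambda^4}\,d\lambda,\tag{19}$$

integrating from $0$ to $\infty$ along the ray $\arg\lambda=-\theta$. Because $e_\lambda(i\zeta)=e_{i\lambda}(\zeta)$, both functions acquire the factor $e^{i\pi\alpha/2}$ under a quarter turn.

In the half-plane ${\rm Re}\,\lambda\zeta>0$, $e_\lambda(\zeta)$ has no poles, and it vanishes at the zeros of $1+\lambda^4$. The arguments of neighbouring nonzero sites differ by at most $\pi/4$, so one ray serves for a site and all its nonzero neighbours. Since $e_\lambda(0)=1$, we obtain $\Lambda_1F=0$ everywhere and $\Lambda_1G=0$ for $|\zeta|>1$. At the remaining sites,

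$$(\Lambda_1G)(1)=G_0\equiv\int_0^\infty\frac{\lambda^{3-\alpha}\,d\lambda}{1+\lambda^4}=\frac{\pi}{4\sin(\pi\alpha/4)}.$$

Next, $e_\lambda(1)=(1-\sqrt2\lambda+\lambda^2)/(1+\sqrt2\lambda+\lambda^2)$. We use

$$\int_0^\infty\frac{\lambda^\mu\,d\lambda}{1+2\lambda\cos\vartheta+\lambda^2}=\frac{\pi\sin\mu\vartheta}{\sin\pi\mu\,\sin\vartheta}\qquad(|\mu|<1)$$

and its $\vartheta$-derivative, which continues to $|\mu|<2$. At $\vartheta=\pi/4$ they give

$$\big(F(1),\,G(1),\,G_0\big)=\frac{\pi\cos(\pi\alpha/4)}{\sin\pi\alpha}\,\Big(4\tau,\ \ 1-(2-\alpha)\tau,\ \ \cos\frac{\pi\alpha}2\Big).\tag{20}$$

Hence $F+\xi G$ is annihilated by $\Lambda_t$ when

$$\xi=\frac{(1-t)F(1)}{G_0-(1-t)G(1)}.$$

The denominator increases with $t$, because $G(1)>0$. At $t=0$ it is a positive multiple of $(2-\alpha)\tau-2\tau^2/(1+\tau^2)>0$. So it never vanishes for $t>0$.

For the asymptotics, put $\lambda=se^{-i\theta}$ and $\beta=\sqrt8\,|\zeta|$. For $s\le1$ and $\cos\varphi\ge0$,

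$$\Big|\frac{1-se^{i\varphi}}{1+se^{i\varphi}}\Big|^2\le e^{-s\cos\varphi}.$$

Since $\zeta_1\pm\zeta_2=\sqrt2|\zeta|\cos(\theta\mp\pi/4)$, it follows that $|e_\lambda|\le e^{-\beta s/4}$. Also $\log e_\lambda=-\beta s+O(\beta s^3)$ for $s\le\frac12$. Together these give

$$|e_\lambda-e^{-\beta s}|\lesssim\beta s^3e^{-\beta s/4}\qquad(s\le1).$$

The symmetry $e_{1/\lambda}(\zeta)=e_\lambda(\bar\zeta)$ gives the same estimate for $s\ge1$, with $s$ replaced by $1/s$. In $G$, the range $\frac12\le s\le2$ is exponentially small: cancelling a nearby zero of $1+\lambda^4$ uses up only one factor of (18). Integration now yields

$$\begin{aligned}F&=\Big[\frac{\Gamma(1-\alpha)}{\alpha}\beta^\alpha-\Gamma(\alpha)\beta^{-\alpha}\Big]e^{i\alpha\theta}+O(\beta^{\alpha-2}),\\ G&=\Gamma(\alpha)\beta^{-\alpha}e^{i\alpha\theta}+O(\beta^{\alpha-2}).\end{aligned}\tag{21}$$

Normalizing $F+\xi G$ gives (17), with $c=(1-\xi)\,8^{-\alpha}\,\Gamma(1+\alpha)/\Gamma(1-\alpha)$. By (20), this is (13).

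Finally, Taylor's formula shows that the lattice Laplacian of $h$ is $O(|\zeta|^{\alpha-4})$. The interior gradient estimate for the discrete Poisson equation then bounds the first differences of $h$ by $O(|\zeta|^{\alpha-3})$.

## CONTINUUM LIMIT

Put $r_0=\min(L_1,L_2)/10$. Let $r(X)$ be the smallest pair distance, capped at $r_0$. We first prove a Hardy inequality, of a type familiar for anyons in the plane:$^{16}$

$$\|\phi/r\|^2\lesssim\langle\phi,(H+1)\phi\rangle,\qquad \|\phi/r\|^2\lesssim\langle\phi,(H_a+1)\phi\rangle.\tag{22}$$

The first bound is in the continuum and the second on the lattice.

Suppose $r<r_0$, and rotate the closest pair by $\pi$ about its midpoint. The other particles are at least $\sqrt3\,r/2$ from the midpoint, so all distances stay above $r/3$. Cover this path by a chain of boundedly many overlapping cubes, of side comparable to $r$, the last being the exchanged image of the first.

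The Poincaré inequality compares $\phi$ with its mean on each cube, and it compares consecutive means. The last mean is $\sigma$ times the first, and $\sigma-1$ is invertible. Hence

$$\int_{\rm first\ cube}|\phi|^2\lesssim r^2\int_{\rm chain}|\nabla\phi|^2.$$

Take the first cubes from a Whitney covering. The chains then have bounded overlap, and summation gives the first bound in (22).

On the lattice the same argument applies for $r>Ka$, with $K$ a large constant. For $r\le Ka$, at most $2K$ hops lead to a configuration with an adjacent pair. There the term $t>0$ in (11) controls $|\phi|^2/a^2$. This proves the second bound.

By (22), cutting off the region $r<\eta$ changes a wavefunction of finite energy by an amount which tends to zero with $\eta$ in the energy norm. Smooth wavefunctions supported away from collisions are thus a form core, so $H$ is the Friedrichs extension. Inequality (22) and Rellich's theorem show that its spectrum is discrete.

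Now let $\phi_a$ be normalized lattice wavefunctions of bounded energy. By (22), their weight in $r<\eta$ is $O(\eta^2)$. Away from collisions the discrete Rellich theorem applies. So a subsequence of $J_a\phi_a$ converges in $L^2$, and the energy of the limit is at most the lower limit of the energies. Conversely, sampling a wavefunction in the core reproduces its norm and energy as $a\to0$.

The min-max principle now gives convergence of every eigenvalue, with multiplicity, and of the corresponding spectral projections. Since the eigenvalues tend to infinity, (A) follows.

## COLLISIONS

Let $D(X)$ be the second smallest pair distance, capped at $r_0$. For $q=2$ put $D=r_0$. For a given pair, define

$$d(y)^{-2}=r_0^{-2}+\sum\delta(y_k-y_l)^{-2},\qquad \delta(x)^2=\sum_{m=1,2}\Big(\frac{L_m}{\pi}\sin\frac{\pi x^m}{L_m}\Big)^2,$$

where the first sum is over pairs among the $q-1$ points of $y$. Then $|\partial^kd|\lesssim d^{1-k}$.

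The tubes $|z|<d(y)/4$ of different pairs are disjoint. Inside a tube, $r=|z|$ and $D\asymp d$, and the decomposition into channels is parallel. Outside the thinner tubes $|z|<d/32$ we have $r\asymp D$. In a tube the Laplacian is $\Delta=2\Delta_z+\Delta_y$, where $\Delta_y$ has weight $\frac12$ on the midpoint.

Let $H\phi=E\phi$. We claim that $|\partial^k\phi|\lesssim r^{-k}$ everywhere, and that in each tube and channel

$$\phi_\nu=A(y)\,r^\alpha e^{i\nu\theta}+R,\qquad|\partial^kA|\lesssim d^{-\alpha-k},\qquad|\partial^kR|\lesssim r^{-k}(r/d)^{2-\alpha}.\tag{23}$$

For $\alpha=1$ we set $A=0$.

Kato's inequality gives $-\Delta|\phi|\le E|\phi|$. It holds across the collision set, because that set has zero capacity and $|\phi|\in H^1$. Hence $\phi$ is bounded, and interior estimates give the first claim.

Consider a neighbourhood of size $d$ of a point of the tube. Translations of $y$ preserve the equation and the monodromy there. Difference quotients and Caccioppoli's inequality show that each $\partial_y^k\phi$ is a solution of finite energy. The subsolution estimate then gives $|\partial_y^k\phi|\lesssim d^{-k}$.

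Fix $y$ and rescale $z$ by $d$. Both $\phi_\nu$ and $\Delta_z\phi_\nu=-\frac12(\Delta_y+E)\phi_\nu$ are now bounded. Expand in the modes $e^{i(\nu+2m)\theta}$. For $\alpha<1$, the coefficient of $m=0$ is a bounded solution of

$$u''+u'/r-\alpha^2u/r^2=O(1),$$

so it equals $Ar^\alpha+O(r^2)$.

The other modes have $|\nu+2m|\ge2-\alpha$, and for $\alpha=1$ this holds for all modes. Their joint $L^2$ norm $v(r)$ on circles satisfies, wherever it is positive,

$$v''+v'/r-(2-\alpha)^2v/r^2\ge-{\rm const}.$$

Compare $v$ with ${\rm const}\cdot(2r^{2-\alpha}-r^2)+\eta\,r^{\alpha-2}$ and let $\eta\to0$. This gives $v\lesssim r^{2-\alpha}$.

Applying the same argument to $\partial_y^k\phi$ and undoing the scaling gives the bounds on $A$. It also gives the bound on $R$ in the mean over circles. Finally,

$$(-\Delta-E)R=\big[(\Delta_y+E)A\big]\,r^\alpha e^{i\nu\theta},\tag{24}$$

and interior estimates on balls of radius $r/4$ complete the proof of (23). In particular (12) converges, because $d^{-2\alpha}$ is integrable in $y$.

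## ENERGY LEVELS

We build an approximate lattice eigenfunction by inserting the two-anyon solution $f$ at every collision. Let $\chi$ be smooth, equal to 1 on $[0,\frac1{16}]$ and to 0 beyond $\frac18$. Summing over pairs and over channels with $\alpha<1$, put

$$\phi_a=\phi+\sum\chi(r/d)\,A(y)\,\big[a^\alpha f(z/a)-r^\alpha e^{i\nu\theta}\big],\tag{25}$$

$$w=-\sum\chi(r/d)\,A(y)\,c_\nu\,a^{2\alpha}\,r^{-\alpha}e^{i\nu\theta}.\tag{26}$$

Write $(H_a-E)\phi_a=g_1+g_2$, where $g_1$ is $(-\Delta-E)w$ evaluated at the lattice configurations. We claim that in each channel

$$\begin{aligned}|\phi_a|&\lesssim(r/D)^\alpha,&|\phi_a-\phi|&\lesssim|c_\nu|\Big(\frac{a^2}{rD}\Big)^\alpha+\frac{a^2}{r^2}\Big(\frac rD\Big)^\alpha,\\ |g_1|&\lesssim|c_\nu|\Big(\frac{a^2}{rD}\Big)^\alpha\frac1{D^2},&|g_2|&\lesssim\frac{a^2}{r^4}\Big(\frac rD\Big)^{2-\alpha}.\end{aligned}\tag{27}$$

Outside the tubes no decomposition into channels is needed, since $\phi_a=\phi$, $g_1=0$ and $r\asymp D$ there. The first three bounds follow directly from (17) and (23). For the last we distinguish three regions, with $K$ a large constant.

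(a) If $D\le Ka$, the bound reads $|g_2|\lesssim a^{-2}$. It holds because $\phi_a$ is bounded.

(b) If $D>Ka$ and the configuration is outside the thinner tubes, then $r\asymp D$. Taylor's formula gives an error $O(a^2r^{-4})$ for $\phi+w$. The remaining part of (25) is $\chi Aa^\alpha h(z/a)$. By the bounds on $h$, its first differences and its lattice Laplacian, it also contributes $O(a^2r^{-4})$.

(c) If $D>Ka$ and $|z|<d/32$, then $\chi=1$ at the configuration and its neighbours. So $\phi_a=A\tilde f+R$, with $\tilde f(z)=a^\alpha f(z/a)$. Let $\bar x$ be the midpoint of the pair. Moving particle $i$ by a lattice vector $e$, or particle $j$ by $-e$, changes $z$ to $z+e$ and $\bar x$ to $\bar x\pm e/2$. Since $\Lambda_tf=0$, the terms of (11) which involve the pair give exactly

$$-\frac1{a^2}\sum_{e:\ z+e\ne0}\big[A(\bar x+e/2)+A(\bar x-e/2)-2A(\bar x)\big]\,\tilde f(z+e).\tag{28}$$

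Combine $e$ with $-e$. By (17), the second differences of $\tilde f$ are $O(a^2r^{\alpha-2})$. Including the hops of the other particles, we obtain

$$(H_a-E)(A\tilde f)=-\big[(\Delta_y+E)A\big]\tilde f+O(a^2r^{\alpha-2}d^{-2-\alpha}).$$

Also, $(H_a-E)R$ equals the right side of (24) up to $O\big(a^2r^{-4}(r/d)^{2-\alpha}\big)$. This follows from Taylor's formula for $r>4a$, and directly from (23) for $r\le4a$. On adding the two expressions, the terms in $r^\alpha$ cancel and the term in $r^{-\alpha}$ is $g_1$. This proves (27).

The set where $r\asymp s$ and $D\asymp S$ has measure $O(s^2S^2)$, both on the lattice and in the continuum. On the lattice there are $O(\log^2a)$ dyadic pairs with $a\lesssim s\le S\lesssim1$. Put $\delta_a^2=\epsilon^2+a^2\log^2a$, and let $\phi'$ be a second eigenfunction with the same energy. The channels are pointwise orthogonal, so (27) gives, channel by channel,

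$$\begin{aligned}\|rg_1\|^2&\lesssim c_\nu^2a^{4\alpha}\sum s^{4-2\alpha}S^{-2-2\alpha}\lesssim\delta_a^2,\\ \|rg_2\|^2&\lesssim a^4\sum s^{-2\alpha}S^{2\alpha-2}\lesssim\delta_a^2,\\ |\langle\phi_a',g_2\rangle|&\lesssim\sum a^2\lesssim\delta_a^2,\\ |\langle\phi_a'-\phi',g_1\rangle|&\lesssim\sum\big[c_\nu^2a^{4\alpha}s^{2-2\alpha}S^{-2\alpha}+a^2(a/S)^{2\alpha}\big]\lesssim\delta_a^2.\end{aligned}\tag{29}$$

It remains to evaluate $\langle\phi',g_1\rangle$. By (23), the scalar $\Phi=\phi'^\dagger(-\Delta-E)w$ obeys $|\partial^k\Phi|\lesssim a^{2\alpha}D^{-2-2\alpha}r^{-k}$. Replacing its lattice sum by its integral costs $\sum a^2(a/S)^{2\alpha}$ for $r>Ka$, by the midpoint rule. The region $r\lesssim a$ contributes $O(a^2)$ to both. So the replacement has error $O(\delta_a^2)$.

In the integral, first cut $w$ off smoothly where $d\lesssim\eta$. This changes the value by $O(\eta^{2-2\alpha})$, which vanishes with $\eta$. Then apply Green's formula on $|z|>\rho$ and let $\rho\to0$. The remainder $R$ drops out, because $2-\alpha>\alpha$. Each pair and channel gives

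$$2\lim_{\rho\to0}\int dy\oint\big(\phi'^\dagger\partial_rw-\partial_r\phi'^\dagger\,w\big)\,\rho\,d\theta=8\pi\alpha\,c_\nu a^{2\alpha}\int A'^\dagger A\,dy.\tag{30}$$

Consequently

$$\langle\phi_a',(H_a-E)\phi_a\rangle={\cal M}(\phi',\phi)+O(\delta_a^2),\qquad\langle\phi_a',\phi_a\rangle=\langle\phi',\phi\rangle+O(\epsilon+a).\tag{31}$$

The second formula follows from (27) and $|\nabla(\phi'^\dagger\phi)|\lesssim1/r$.

Let $\Pi$ project onto the $p$ eigenvalues of $H_a$ which tend to $E$. By (A), the rest of the spectrum stays a fixed distance from $E$. Hence (22) and (29) give

$$\|(H_a+1)^{1/2}(1-\Pi)\phi_a\|\lesssim\|(H_a+1)^{-1/2}(g_1+g_2)\|\lesssim\|r(g_1+g_2)\|\lesssim\delta_a.$$

Thus (31) remains true with $\Pi\phi_a$ and $\Pi\phi_a'$ in place of $\phi_a$ and $\phi_a'$. As $\phi$ runs over an orthonormal basis of the eigenspace, the $\Pi\phi_a$ form a basis of the range of $\Pi$, with Gram matrix $1+O(\epsilon+a)$. Since ${\cal M}=O(\epsilon)$, orthonormalization leaves the matrix of $H_a-E$ equal to ${\cal M}+O(\delta_a^2)$. This proves (B).

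For (C), suppose that $A_\nu$ vanishes for every eigenfunction. Take a wavefunction $w_0$ which equals $B(y)\,r^{-\alpha}e^{i\nu\theta}$ near a pair collision. Here $B\neq0$ is smooth with small support, and $w_0$ is cut off smoothly away from all other collisions and extended by permutations. Both $w_0$ and its pointwise Laplacian are square integrable.

The calculation (30) gives $\langle\phi,-\Delta w_0\rangle=E\langle\phi,w_0\rangle$ for every eigenfunction $\phi$. By completeness, $w_0$ lies in the domain of $H$. This is impossible, because $w_0$ has infinite energy.

## SUMMARY

Chern-Simons theory on a torus, defined with a gauge invariant cutoff, converges to anyon quantum mechanics. Every coupling $t>0$ leads to the same Friedrichs Hamiltonian, and the leading trace of the cutoff is the contact term (14).

For semions with ordinary hopping, the levels are shifted by $\pi{\cal C}a/\sqrt2$, which is linear in the spacing. The choice $t_*=(31-3\sqrt2)/41$ reduces the error to $O(a^2\log^2a)$.

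Our estimates are for a fixed particle number and are not uniform in the thermodynamic limit. For non-abelian statistics we have proved the passage from (11) to the continuum, while the gauge theory (4) is abelian.

## REFERENCES

1. T. Einarsson, *Phys. Rev. Lett.* **64**, 1995 (1990).
2. Y. Hosotani and C.-L. Ho, "Anyons on a Torus", Proceedings of the 26th ICHEP, UMN-TH-1116/92; C.-L. Ho and Y. Hosotani, hep-th/9210103.
3. R. Iengo and K. Lechner, *Phys. Rep.* **213**, 179 (1992); M. Bergeron and G. Semenoff, hep-th/9306050.
4. S.-J. Kim and C. Lee, hep-th/9606054; Y. Nishida, arXiv:0708.4056.
5. D. Eliezer and G. W. Semenoff, *Ann. Phys. (N.Y.)* **217**, 66 (1992); hep-th/9204048.
6. K. Sun, K. Kumar and E. Fradkin, arXiv:1502.00641; T. Jacobson and T. Sulejmanpasic, arXiv:2401.09597; G. W. Semenoff, arXiv:2611.05663.
7. X.-G. Wen, E. Dagotto and E. Fradkin, *Phys. Rev.* **B42**, 6110 (1990); Y. Hatsugai, M. Kohmoto and Y.-S. Wu, *Phys. Rev.* **B43**, 10761 (1991).
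8. A. Khalifa and S. Chatterjee, arXiv:2610.36567.
9. M. Bonkhoff et al., arXiv:2008.00003.
10. S. Tan, *Ann. Phys. (N.Y.)* **323**, 2971 (2008).
11. K. Symanzik, *Nucl. Phys.* **B226**, 187 (1983).
12. V. V. Fock and A. A. Rosly, math/9802054.
13. This sequence of hops is the one used by M. Levin and X.-G. Wen, *Phys. Rev.* **B67**, 245316 (2003).
14. R. Kenyon, *Invent. Math.* **150**, 409 (2002); see also A. I. Bobenko, C. Mercat and Yu. B. Suris, math/0402097.
15. J. Dubédat, arXiv:1110.2808.
16. D. Lundholm and J. P. Solovej, *Commun. Math. Phys.* **322**, 883 (2013); D. Lundholm and V. Qvarfordt, arXiv:2009.12709.
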